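# Toric orbifolds of Cartan matrices as moduli stacks, in every type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blume proved that the stack of stable degree-$n$-pointed chains of projective lines is the toric orbifold of the Cartan matrix of type $A_{n-1}$. We extend this theorem, over $\mathbb Z$, to every root system and every standard parabolic subgroup of its Weyl group. The objects are equivariant degenerations of a torus, marked by an orbit of the parabolic subgroup. We also describe the orbifold of any root system as a stack of points of the wonderful compactification equipped with a flag in Coxeter position.

## 1. Introduction

### 1.1. The toric stacks

Let $R$ be a reduced root system with Weyl group $W$ and simple roots $\alpha_i$, $i\in I=\{1,\dots,r\}$. Write $s_i$, $\omega_i$ and $\omega_i^\vee$ for the simple reflections, fundamental weights and fundamental coweights. Let $Q\subset P$ be the root and weight lattices. Put
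$$Q^+=\sum\mathbb N\alpha_i,\qquad \rho=\sum\omega_i,\qquad T=\operatorname{Spec}\mathbb Z[P],\qquad T_{\rm ad}=\operatorname{Spec}\mathbb Z[Q].$$
For $J\subset I$, let $\Delta_J$, $R_J$ and $W_J$ be the corresponding simple roots, root subsystem and Weyl group. Let $\rho_J$ be the half-sum of the positive roots of $R_J$. Put
$$D_J=\{\lambda\in P_{\mathbb R}:\langle\lambda,\alpha_j^\vee\rangle\ge0\text{ for all }j\in J\},\qquad D=D_I .$$

The toric orbifold of the Cartan matrix of $R$ is
$$\mathcal Y(R)=[U/T],\qquad U=\{(a,b)\in\mathbb A^{2r}:(a_i,b_i)\ne(0,0)\text{ for all }i\},$$
where $a_i$ has weight $\omega_i$ and $b_i$ has weight $\alpha_i$.

More generally, fix $K\subset I$. Call a pair $(w,J)$ *admissible* if $wD\subset D_K$ and $w\Delta_J\subset\Delta_K$. Let $\sigma_{w,J}$ be the cone spanned by the vectors
$$w\omega_i^\vee\quad(i\notin J),\qquad -w\alpha_j^\vee\quad(j\in J)\tag{1}$$
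of $\operatorname{Hom}(Q,\mathbb Z)$. We check in §4 that these are the maximal cones of the normal fan of the polytope $\Pi_K=\operatorname{conv}(W\rho)\cap D_K$.

Let $\mathcal Y_K(R)$ be the toric stack over $\mathbb Z$ of this fan, with marked vectors (1), in the sense of [BCS] and [Bl, §2]. Then $\mathcal Y_I(R)=\mathcal Y(R)$, and $\mathcal Y_\emptyset(R)$ is the toric scheme $X(R)$ of the fan of Weyl chambers.

### 1.2. Previous results

* Blume [Bl, Theorem 3.1] proved that the stack $\overline{\mathcal L}_n$ of stable degree-$n$-pointed chains is isomorphic to $\mathcal Y(A_{n-1})$. Using chains with involution, he obtained $\mathcal Y(C_n)$ as a component of a moduli stack. In type $B$ he obtained only the canonical stack of $\mathcal Y(B_n)$.
* For labelled points, $X(R)$ is a moduli space of chains in types $A$, $B$ and $C$ [LM, BB1, BB2]. Losev and Manin asked for analogues for other root systems. The construction by chains breaks down in type $D$ (see [AT, §1]).
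* Alexeev and Thompson [AT] treated types $ADE$ over $\mathbb C$ using surface pairs. They identify the normalization of their compact moduli space with a $W$-quotient of a toric variety. In types $D$ and $E$ its fan is coarser than the Weyl fan.
* Crowley, Gong and Simpson [CGS], answering a question of [HMSS], proved in all types that $X(R)/W_K$ is the toric variety of $\Pi_K$. This extends Blume's corollary on coarse spaces, but involves no moduli problem.
* Martens and Thaddeus [MT] realize any toric orbifold by framed torus bundles on chains. There the stacky fan is an input, used to define stability.

In other directions, Abe and Zeng [AZ] relate $\mathcal Y(R)$ to Peterson varieties, and Arena and Song [AS] describe logarithmic Hilbert schemes of points on arbitrary smooth pointed curves.

### 1.3. New results

**Definition.** A *broken torus* over a scheme $S$ is an affine morphism of finite type $X=\operatorname{Spec}_S\mathcal A\to S$, with an action of $T\rtimes W$ over $S$, such that:

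* **(B1)** every weight space $\mathcal A_\lambda$, $\lambda\in P$, is a line bundle, and the geometric fibres are reduced;
* **(B2)** every reflection $s_\alpha$ acts trivially on $X/\!/\alpha^\vee(\mathbb G_m)$, that is, on $\mathcal A_\lambda$ whenever $s_\alpha\lambda=\lambda$.

A *stable $K$-pair* is a broken torus $X$ with a closed subscheme $Z$, finite locally free of degree $|W_K|$ over $S$, such that:

* **(Z1)** the $W_K$-invariant functions are constant on $Z$, that is, $\mathcal A^{W_K}$ maps into $\mathcal O_S\subset\mathcal O_Z$;
* **(Z2)** in each geometric fibre, the points of $Z$ have $r$-dimensional $T$-orbits, and $W\cdot Z$ meets every irreducible component.

Let $\mathcal M_K(R)$ be the stack of stable $K$-pairs and equivariant isomorphisms.

Condition (Z1) says that $Z$ is a scheme-theoretic $W_K$-orbit. Condition (Z2) is the analogue of Blume's stability condition. The definition involves no fan, coordinates or local model. For $R=A_1$ and $K=I$, the pairs are $\{xy=b\}\supset\{x+y=a\}$. These are Blume's degree-2-pointed chains with their poles removed.

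**Theorem A.** *For every reduced root system $R$ and every $K\subset I$, there is an isomorphism of stacks over $\mathbb Z$*
$$\mathcal M_K(R)\cong\mathcal Y_K(R).$$
*In particular, $\mathcal M_I(R)\cong\mathcal Y(R)$, and $X(R)$ is the fine moduli space of stable pointed broken tori. For $K\subset K'$ there is a finite flat morphism $\mathcal M_K(R)\to\mathcal M_{K'}(R)$ of degree $[W_{K'}:W_K]$.*

In type $A$ this gives a statement about chains. Let $\mathbf n=(n_1,\dots,n_m)$ be a composition of $n\ge2$. Let $\overline{\mathcal L}_{\mathbf n}$ be the stack of chains of projective lines with two poles and with subschemes $Z_1,\dots,Z_m$, finite locally free of degrees $n_1,\dots,n_m$. These subschemes must avoid the nodes and poles, and together meet every component of every fibre.

**Corollary B.** *If $W_K=\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_m}$, then $\overline{\mathcal L}_{\mathbf n}\cong\mathcal M_K(A_{n-1})\cong\mathcal Y_K(A_{n-1})$ over $\mathbb Z$.*

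The extreme cases $\mathbf n=(n)$ and $\mathbf n=(1,\dots,1)$ are the theorems of Blume and of Losev–Manin. We use those theorems only in proving this corollary.

Our second moduli problem uses the split adjoint group $G$ of $R$ and its wonderful compactification $\overline G$. A geometric point $x$ of $\overline G$ determines two parabolic subgroups, and we call $x$ *stable* if they are opposite. The action of $G$ on flags extends to an open set of pairs $(x,F)$, on which we say that $xF$ is *defined*. Details are in §6.

Put $c=s_1\cdots s_r$. Let $\mathcal N_c(R)$ be the stack of $G$-torsors with two sections: a fibrewise stable section $x$ of the $\overline G$-bundle associated by conjugation, and a section $F$ of the flag bundle. We require that $xF$ is defined and that $(F,xF)$ is in relative position $c$.

**Theorem C.** *For every $R$ and every ordering of its simple roots, $\mathcal N_c(R)\cong\mathcal Y(R)$ over $\mathbb Z$.*

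To my knowledge, no moduli problem defined independently of the fan was known to give $\mathcal Y(R)$ outside types $A$ and $C$. The same holds for the general intermediate case $\emptyset\ne K\ne I$, even in type $A$.

**Ideas taken from elsewhere.** The family in §2 is the closure of the maximal torus in Vinberg's monoid [Vi]. Alexeev and Brion [AB] related $W$-equivariant stable toric varieties to reductive varieties. They also proved local universality of Vinberg families over integral bases in characteristic zero. Proposition 3 is a toric counterpart over arbitrary rings, which is what an isomorphism of stacks requires. Lemma 4 is a graded case of [CGS]. The slice in §6 is Steinberg's [St], extended to Vinberg's monoid by Bouthier [Bo]. The stability condition on $\overline G$ comes from Lusztig and He–Starr [HS].

## 2. The Vinberg family

Write $\lambda^+$ for the dominant weight in $W\lambda$. Put
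$$\Lambda=\{(\nu,\lambda)\in P\times P:\nu-\lambda\in Q\},\qquad \Gamma=\{(\nu,\lambda)\in\Lambda:\nu-\lambda^+\in Q^+\}.$$
Since $\lambda^+-w\lambda\in Q^+$ for all $w$, the set $\Gamma$ is cut out in $\Lambda$ by the inequalities
$$\ell_{w,i}(\nu,\lambda):=\langle\nu-w^{-1}\lambda,\omega_i^\vee\rangle\ge0\qquad(w\in W,\ i\in I).$$
So $\Gamma$ is a finitely generated monoid. Put $\mathcal V=\operatorname{Spec}\mathbb Z[\Gamma]$, and set
$$b_i=e^{(\alpha_i,0)},\qquad b^\beta=e^{(\beta,0)}\quad(\beta\in Q^+),\qquad x_\lambda=e^{(\lambda^+,\lambda)}.$$
Let $W$ act on the second factor of $P\times P$. The $x_\lambda$ form a basis of $\mathbb Z[\Gamma]$ over $\mathbb Z[b_1,\dots,b_r]$, and
$$x_\lambda x_\mu=b^{\lambda^++\mu^+-(\lambda+\mu)^+}x_{\lambda+\mu},\qquad wx_\lambda=x_{w\lambda}.\tag{2}$$

With the grading by $\lambda$, this gives an action of $T\rtimes W$ on $\mathcal V$ over $\mathbb A^r$. The grading by $\nu$ gives a commuting action of a second copy of $T$, which we call $H$.

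Let $\mathcal V_w=\{x_{w\rho}\neq0\}$ and $\mathcal V^\circ=\bigcup_w\mathcal V_w$. We have $x_\rho=\prod_i x_{\omega_i}$, and on $\mathcal V_1$ we have
$$x_\lambda=b^{\lambda^+-\lambda}\prod_i x_{\omega_i}^{\langle\lambda,\alpha_i^\vee\rangle}.$$
Hence $\mathcal V_1\cong\mathbb A^r\times T$, and $\mathcal V^\circ$ is smooth over $\mathbb Z$.

**Lemma 1.** *The morphism $\mathcal V\to\mathbb A^r$ is a broken torus, and $W$ is transitive on the components of each geometric fibre. For a geometric point $p$ of $\mathcal V$, the following are equivalent:*

*(i) $p\in\mathcal V^\circ$;*

*(ii) the $T$-orbit of $p$ has dimension $r$;*

*(iii) $e^{(n\rho,\lambda)}(p)\ne0$ for some $(n\rho,\lambda)\in\Gamma$ with $n\ge1$.*

*Proof.* Consider a fibre over an algebraically closed field $k$. Restriction to the charts $\mathcal V_w$ is a graded homomorphism from its coordinate ring to $\prod_w k[P]$. It is injective, because $x_\lambda$ is a unit on $\mathcal V_w$ when $\lambda\in wD$. So the fibre is reduced, and the union of its charts is dense. The charts are irreducible and are permuted transitively by $W$. Condition (B2) follows from (2).

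Clearly (i) implies (ii) and (iii).

Assume (ii). The weights $\lambda$ with $x_\lambda(p)\neq0$ form a monoid spanning $P_{\mathbb R}$. Such a monoid does not lie in a finite union of hyperplanes, so it contains $w\mu$ for some $w$ and some strictly dominant $\mu$. Since $x_{w\rho}$ divides $x_{w\mu}$, we get (i).

Assume (iii). After translating by $W$, we may take $\lambda$ dominant. Then $e^{(n\rho,\lambda)}=b^\beta x_\lambda$ with $\beta=n\rho-\lambda\in Q^+$. Let $J$ be the support of $\beta$, so that $b_j(p)\ne0$ for $j\in J$. For $i\notin J$ we have $\langle\lambda,\alpha_i^\vee\rangle\ge n$, so $x_{\omega_i}(p)\ne0$.

The weight $\mu=\sum_{u\in W_J}u\rho=|W_J|(\rho-\rho_J)$ is a nonnegative combination of the $\omega_i$ with $i\notin J$. Therefore
$$\prod_{u\in W_J}x_{u\rho}=b^{|W_J|\rho_J}x_\mu$$
does not vanish at $p$. Hence $x_\rho(p)\neq0$. ∎

## 3. Universality over an arbitrary base

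Let $\operatorname{Spec}A$ be a broken torus over an algebraically closed field. Its minimal primes $\mathfrak p$ are homogeneous. Each $A/\mathfrak p$ is a $P$-graded domain whose graded pieces have dimension at most one. So every component is $T$-stable and has dimension at most $r$. In particular, a point with an $r$-dimensional orbit lies on exactly one component.

**Lemma 2.** *If $W$ is transitive on the components, then $A_\lambda A_\mu\ne0$ for all dominant $\lambda,\mu$.*

*Proof.* For each minimal prime, $M_{\mathfrak p}=\{\lambda:A_\lambda\not\subset\mathfrak p\}$ is a finitely generated monoid. As $A$ is reduced, these monoids cover $P$, and $A_\lambda^n=A_{n\lambda}$ for $n\geq 1$. Thus $M_{\mathfrak p}=P\cap\tau_{\mathfrak p}$ for a rational polyhedral cone $\tau_{\mathfrak p}$. The cones cover $P_{\mathbb R}$ and are permuted transitively, so all have dimension $r$.

Distinct cones have disjoint interiors. Indeed, suppose $\lambda\in P$ is interior to both $\tau_{\mathfrak p}$ and $\tau_{\mathfrak q}$, and let $\mu\in M_{\mathfrak p}$. For large $n$ we have $n\lambda-\mu\in M_{\mathfrak p}$, so
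$$A_\mu A_{n\lambda-\mu}=A_{n\lambda}\not\subset\mathfrak q.$$
Hence $\mu\in M_{\mathfrak q}$, and by symmetry the two cones coincide. It follows that a reflection whose mirror meets the interior of one of the cones preserves that cone.

Now suppose that the interiors of two of the cones, $\tau$ and $w\tau$, both meet the interior of $D$. A general segment in the interior of $\tau$, running from $D$ to $w^{-1}D$, crosses mirrors one at a time. It expresses $w^{-1}$ as a product of reflections preserving $\tau$, so $w\tau=\tau$.

Thus only one cone has interior meeting the interior of $D$, and this cone contains $D$. So all dominant weights lie in a single $M_{\mathfrak p}$. ∎

A *framing* of a broken torus is a choice of generators $y_i$ of the line bundles $\mathcal A_{\omega_i}$.

**Proposition 3.** *Let $X\to S$ be a framed broken torus such that $W$ is transitive on the components of each geometric fibre. There is a unique $T\rtimes W$-equivariant ring homomorphism $\phi$ from $\mathbb Z[\Gamma]$ to $\mathcal A$ with $\phi(x_{\omega_i})=y_i$. It induces an isomorphism $X\cong\mathcal V\times_{\mathbb A^r}S$.*

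*Proof.* Uniqueness allows us to glue, so assume $S=\operatorname{Spec}k$ for a ring $k$, and $X=\operatorname{Spec}A$. Note that $A_0=k$.

For dominant $\lambda,\mu$, the map of line bundles $A_\lambda\otimes A_\mu\to A_{\lambda+\mu}$ is an isomorphism, by Lemma 2. So for dominant $\lambda$, the element $y_\lambda=\prod_i y_i^{\langle\lambda,\alpha_i^\vee\rangle}$ generates $A_\lambda$. The stabilizer of a weight is generated by reflections, so (B2) lets us define $y_{w\lambda}=wy_\lambda$. We obtain a $k$-basis $(y_\lambda)_{\lambda\in P}$ of $A$.

The weight $2\omega_i-\alpha_i$ is dominant. Define $\bar b_i\in k$ by
$$y_{\omega_i}\,y_{s_i\omega_i}=\bar b_i\,y_{2\omega_i-\alpha_i}.$$
By (2), we must have $\phi(x_\lambda)=y_\lambda$ and $\phi(b_i)=\bar b_i$. This proves uniqueness. It remains to show that the $y_\lambda$ and $\bar b_i$ satisfy the multiplication rule in (2). The $\bar b_i$ may be zero divisors, so we cannot cancel them.

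Let $A'=A[y_\rho^{-1}]$. Its part of degree $\lambda$ is $\varinjlim_n A_{\lambda+n\rho}$. This is free of rank one on the Laurent monomial $y^\lambda=\prod_i y_i^{\langle\lambda,\alpha_i^\vee\rangle}$. Write the image of $y_\lambda$ in $A'$ as $d(\lambda)y^\lambda$, with $d(\lambda)\in k$. Then $d(\lambda)=1$ for dominant $\lambda$, and $d(s_i\omega_i)=\bar b_i$.

The map $A\to A'$ is injective in dominant degrees. Therefore the identity
$$y_\lambda y_\mu=d(\lambda)d(\mu)\,y_{\lambda+\mu}\tag{3}$$
holds in $A$ whenever $\lambda+\mu$ is dominant.

Suppose $m=\langle\lambda,\alpha_i^\vee\rangle\ge0$. Choose dominant weights $\eta,\eta'$, both fixed by $s_i$, with $\lambda+\eta=m\omega_i+\eta'$. By (3), we have $y_\lambda y_\eta=d(\lambda)\,y_{\omega_i}^m\,y_{\eta'}$. Applying $s_i$ gives
$$y_{s_i\lambda}\,y_\eta=d(\lambda)\,y_{s_i\omega_i}^m\,y_{\eta'}.$$
Passing to $A'$, we find $d(s_i\lambda)=\bar b_i^{\,m}d(\lambda)$.

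Induction on the height of $\lambda^+-\lambda$ now gives $d(\lambda)=\bar b^{\,\lambda^+-\lambda}$ for all $\lambda$. So (3) is the rule (2) when $\lambda+\mu$ is dominant. The general case follows by applying $W$. ∎

## 4. The quotient by $W_K$

Put $\Gamma_K=\{(\nu,\lambda)\in\Gamma:\lambda\in D_K\}$.

**Lemma 4** (cf. [CGS])**.** *There is an $H$-equivariant isomorphism $\Psi:\mathbb Z[\Gamma_K]\to\mathbb Z[\Gamma]^{W_K}$.*

*Proof.* The $W_K$-orbit sums of the elements of $\Gamma_K$ form a basis of the invariant ring. Define a ring homomorphism to $\mathbb Z[\Lambda]$ by
$$\Psi(e^{(\nu,\lambda)})=e^{(\nu,\lambda)}\prod_{k\in K}\Big(\sum_{\mu\in W_K\omega_k}e^{(0,\mu-\omega_k)}\Big)^{\langle\lambda,\alpha_k^\vee\rangle}.$$
This element is invariant, because $W_K$ fixes $\lambda-\sum_{k\in K}\langle\lambda,\alpha_k^\vee\rangle\omega_k$. It equals the orbit sum of $(\nu,\lambda)$ plus an integer combination of orbit sums of elements $(\nu,\mu)$ with $\mu\in D_K$ and $0\ne\lambda-\mu\in\mathbb N\Delta_K$.

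Every such $\mu$ lies in $\operatorname{conv}(W_K\lambda)$, so $(\nu,\mu)\in\Gamma_K$. Hence in each degree $\nu$ the map $\Psi$ is given by a finite unitriangular matrix. ∎

**Proposition 5.** *The scheme $E_K=\mathcal V^\circ/W_K$ is smooth over $\mathbb Z$. The map $\mathcal V^\circ\to E_K$ is finite locally free of degree $|W_K|$, and $[E_K/H]\cong\mathcal Y_K(R)$.*

*Proof.* **Step 1: an open cover.** By Lemma 1, $\mathcal V^\circ$ is the locus where some function of $H$-degree $n\rho$, $n\ge1$, is nonzero. If such a function $f$ is nonzero at a point, then so is some elementary symmetric function of the translates $uf$, $u\in W_K$. So $E_K$ has the same description inside $\mathcal V/W_K$. By Lemma 4 we identify $\mathcal V/W_K$ with $\operatorname{Spec}\mathbb Z[\Gamma_K]$.

The slice $\nu=\rho$ of the cone $\mathbb R_{\ge0}\Gamma_K$ is $\Pi_K$. Every rational point of $\Pi_K$ is a rational convex combination of vertices. Hence $E_K$ is the union of the open sets
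$$E_\xi=\{e^{n(\rho,\xi)}\ne0\},$$
where $\xi$ runs over the vertices of $\Pi_K$ and $n$ is sufficiently divisible.

**Step 2: every vertex $\xi$ equals $w(\rho-\rho_J)$ for an admissible pair $(w,J)$.** Choose $w$ with $\xi\in wD\subset D_K$. Then $\mu=w^{-1}\xi$ is a vertex of $\Pi_I$, which is cut out by the $2r$ inequalities
$$\langle\mu,\alpha_i^\vee\rangle\ge0,\qquad\langle\rho-\mu,\omega_i^\vee\rangle\ge0.$$
Let $J$ be the support of $\rho-\mu$. The first inequality is strict for $i\notin J$, and the second is strict for $i\in J$. At a vertex at least $r$ of them are equalities, so $\langle\mu,\alpha_j^\vee\rangle=0$ for all $j\in J$. Thus $\mu=\rho-\rho_J$, and the roots orthogonal to $\mu$ are exactly those of $R_J$.

The point $\mu$ is the barycentre of $W_J\rho$. So $\operatorname{conv}(W\rho)$ contains a neighbourhood of $\xi$ in $\xi+w\mathbb R\Delta_J$. Let $L=\{k\in K:\langle\xi,\alpha_k^\vee\rangle=0\}$. Since $\xi$ is a vertex of $\Pi_K$, we must have $|L|\ge|J|$.

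On the other hand $\Delta_L\subset wR_J$. So $\Delta_L$ spans $w\mathbb R\Delta_J$, and is therefore a base of $wR_J$. The roots in $w^{-1}\Delta_L$ are positive, because $wD\subset D_K$. The only base of $R_J$ consisting of positive roots is $\Delta_J$. Hence $w\Delta_J=\Delta_L\subset\Delta_K$.

**Step 3: the charts.** Let $(w,J)$ be any admissible pair, and put $\xi=w(\rho-\rho_J)$. The $2r$ elements $(\alpha_i,0)$ and $(\omega_i,w\omega_i)$ lie in $\Gamma_K$ and form a basis of $\Lambda$. The dual basis consists of the forms $\ell_{w,i}$ and $\langle\lambda,w\alpha_i^\vee\rangle$.

The point $(\rho,\xi)$ is a combination, with strictly positive coefficients, of the $(\alpha_j,0)$ with $j\in J$ and the $(\omega_i,w\omega_i)$ with $i\notin J$. The $r$ forms
$$\ell_{w,i}\quad(i\notin J),\qquad\langle\lambda,w\alpha_j^\vee\rangle\quad(j\in J)\tag{4}$$
vanish at this point. They are nonnegative on $\Gamma_K$, the second group by admissibility. Consequently, inverting $n(\rho,\xi)$ in $\Gamma_K$ gives exactly the submonoid of $\Lambda$ on which the forms (4) are nonnegative.

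Thus $E_\xi\cong\mathbb A^r\times\mathbb G_m^r$. So $E_K$ is a smooth toric scheme for the torus $T_\Lambda=\operatorname{Spec}\mathbb Z[\Lambda]$, and its maximal cones have the primitive generators (4).

Embed $Q$ in $\Lambda$ by $\lambda\mapsto(0,-\lambda)$. Then $H$ is the kernel of $T_\Lambda\to T_{\rm ad}$, and the forms (4) restrict to the linearly independent vectors (1). Near $\xi$, the polytope $\Pi_K$ is cut out by the forms (4). So $\xi$ is a simple vertex, with outer normal cone $\sigma_{w,J}$.

Two different rays of the fan of $E_K$ cannot define the same facet of $\Pi_K$, since both would occur in the list (4) at a vertex of that facet. Hence restriction to $Q$ maps the fan of $E_K$ bijectively onto the normal fan of $\Pi_K$. It sends the primitive generators to the marked vectors.

**Step 4: the quotient stack.** Let $d$ be the number of rays, and let $U_\Sigma\subset\mathbb A^d$ be the Cox open set of this fan. The natural toric morphism $U_\Sigma\times T_\Lambda\to E_K$ is a $\mathbb G_m^d$-torsor, as one sees on each chart $\mathbb A^r\times\mathbb G_m^r$. Therefore
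$$[E_K/H]\cong[(U_\Sigma\times T_{\rm ad})/\mathbb G_m^d]\cong[U_\Sigma/\ker(\mathbb G_m^d\to T_{\rm ad})].$$
The last stack is $\mathcal Y_K(R)$ by definition.

Finally, $\mathcal V^\circ\to E_K$ is a finite surjection of regular integral schemes, so it is flat. Its degree is $|W_K|$ because the action is faithful. ∎

For $K=I$ the proof gives $E_I=U$, with coordinates $a_i=\sum_{\mu\in W\omega_i}x_\mu$ and $b_i$.

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* By (B2), orbit sums identify $\mathcal A^{W_K}$, as a module, with $\bigoplus_{\lambda\in P\cap D_K}\mathcal A_\lambda$. So the formation of $X/W_K$ commutes with arbitrary base change, and (Z1) is preserved by base change. Descent for affine morphisms shows that $\mathcal M_K(R)$ is a stack.

We claim that $E_K$ represents framed stable $K$-pairs. Given $f:S\to E_K$, put
$$X=S\times_{\mathbb A^r}\mathcal V,\qquad Z=S\times_{E_K}\mathcal V^\circ,$$
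with the framing $(x_{\omega_i})$. This is a stable $K$-pair, by Lemma 1 and Proposition 5.

Conversely, let $(X,Z)$ be a framed stable $K$-pair over $S$. By (Z1), each geometric fibre of $Z$ is supported in one $W_K$-orbit. By (Z2), each of its points lies on exactly one component, and every component contains a $W$-translate of such a point. So $W$ is transitive on the components. Proposition 3 gives a unique framed identification $X=S\times_{\mathbb A^r}\mathcal V$.

By (Z1), the map $Z\to X/W_K$ factors through a unique section $S\to X/W_K$. This section gives a morphism $f:S\to\mathcal V/W_K$. It lands in $E_K$, by (Z2) and Lemma 1. Now $Z$ is a closed subscheme of $S\times_{E_K}\mathcal V^\circ$. Both are finite locally free of degree $|W_K|$ over $S$, so they are equal. The two constructions are mutually inverse, which proves the claim.

The framings of a given pair form an $H$-torsor, with $h$ acting by $y_i\mapsto\omega_i(h)y_i$. By uniqueness in Proposition 3, this change of framing multiplies $\phi(e^{(\nu,\lambda)})$ by $\nu(h)$. So it induces the given action of $H$ on $E_K$. Therefore
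$$\mathcal M_K(R)\cong[E_K/H]\cong\mathcal Y_K(R).$$

For $K\subset K'$, the map $E_K\to E_{K'}$ is an $H$-equivariant finite surjection of regular integral schemes. It is therefore flat, of degree $[W_{K'}:W_K]$. ∎

*Proof of Corollary B.* By [Bl, Theorem 3.1 and Construction 3.6], we have $\overline{\mathcal L}_n\cong[U/H]=\mathcal M_I(A_{n-1})$. The universal chain over $U$ is cut out in $\mathbb P^n$ by the equations
$$y_iy_{j+1}=b_{i+1}\cdots b_j\,y_{i+1}y_j\qquad(0\le i<j<n).$$
Its marked divisor is $y_0+\sum_i a_iy_i+y_n=0$.

Adding divisors defines morphisms $\overline L_n\to\overline{\mathcal L}_{\mathbf n}\to\overline{\mathcal L}_n$, where $\overline L_n$ is the Losev–Manin space. Let $C_0$ be the complement of the nodes and poles in a family of chains. As in [Bl, Proposition 1.5], the two morphisms are locally base changes of the maps of relative symmetric powers
$$C_0^n\to\prod_jC_0^{(n_j)}\to C_0^{(n)}.$$
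So both are representable, finite and surjective, and the first is flat. Since $\overline L_n$ is irreducible and smooth over $\mathbb Z$, the stack $\overline{\mathcal L}_{\mathbf n}$ is irreducible and normal.

The stack $\mathcal M_K$ is also irreducible, normal, and finite and surjective over $\mathcal M_I$. Each of these two covers is thus the normalization of $\mathcal M_I$ in its restriction to any dense open substack. So it suffices to identify them over the locus where all $b_i\ne0$.

This locus is $[\mathbb A^{n-1}/\mu_n]$, obtained from the slice $b=(1,\dots,1)$. On the slice, the fibre of $\mathcal V$ is $T=\{t_1\cdots t_n=1\}$, and $a_i$ is the $i$-th elementary symmetric function of the $t_l$. The chain is $\mathbb P^1$ with $y_i=z^i$, and its divisor has the equation
$$1+a_1z+\dots+a_{n-1}z^{n-1}+z^n=\prod_l(1+t_lz).$$

A decomposition of this divisor as $Z_1+\dots+Z_m$ is a factorization of the polynomial into factors of degrees $n_j$ with constant term $1$. By the fundamental theorem on symmetric polynomials, the scheme of such factorizations is $T/W_K$. This identification is equivariant for $\mu_n$, which acts by $t_l\mapsto\zeta t_l$ and $z\mapsto\zeta^{-1}z$. So the two covers agree over this locus. ∎

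## 6. The wonderful compactification and Theorem C

### 6.1. Set-up

Let $B=T_{\rm ad}N$ and $B^-=T_{\rm ad}N^-$ be the standard opposite Borel subgroups of $G$ over $\mathbb Z$, with root subgroups $u_\alpha$. We use two known facts.

**(F1)** [Li, Theorem 1.1 and §1.2] The scheme $\overline G$ is smooth and projective over $\mathbb Z$. It contains $G$ as a dense open subscheme, equivariantly for $G\times G$, and its geometric fibres are the classical wonderful compactifications. There is a map $\iota:\mathbb A^r\to\overline G$ with $\iota(\alpha_1(t)^{-1},\dots,\alpha_r(t)^{-1})=t$ for $t\in T_{\rm ad}$. The map
$$N^-\times\mathbb A^r\times N\to\overline G,\qquad(v,b,n)\mapsto v\,\iota(b)\,n$$
is an open immersion. We denote its image by $\Omega$.

**(F2)** [DS] Over an algebraically closed field, every point of $\overline G$ has the form $x=g\,\iota(b)\,h^{-1}$. Put $J=\{i:b_i\ne0\}$, and let $P_J\supset B$ and $P_J^-\supset B^-$ be the standard opposite parabolic subgroups. The two projections of the stabilizer of $x$ in $G\times G$ are $gP_Jg^{-1}$ and $hP_J^-h^{-1}$.

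These are the two parabolic subgroups in the definition of stability. So $x$ is stable exactly when $h^{-1}g\in P_J^-P_J$.

We now extend the action on flags. For $b\in\mathbb A^r$, let $\theta_b:N\to N$ multiply the root coordinate of each positive root $\alpha$ by $b^\alpha$. For $n\in N$ and $t\in T_{\rm ad}$ we have
$$n\,\iota(b)=\iota(b)\,\theta_b(n),\qquad t\,\iota(b)=\iota(b)\,t=\iota\big((\alpha_i(t)^{-1}b_i)_i\big).\tag{5}$$
These identities hold when all $b_i$ are invertible, and hence everywhere by density.

So $\Omega_0=\iota(\mathbb A^r)N$ is stable under left and right multiplication by $B$. The map $G\times^B\Omega_0\to\overline G$ is an open immersion on each chart $\dot wN^-\times\Omega_0$. Being separated, étale and birational, it is an open immersion. Its image is $G\Omega$.

Projection to $G/B$ now gives a morphism $x\mapsto xB$ on $G\Omega$, which is invariant under right multiplication by $B$. For a flag $F=hB$, we say that $xF$ is *defined* if $xh\in G\Omega$, and then we put $xF=(xh)B$.

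Let $N_w=N\cap\dot wN^-\dot w^{-1}$. The scheme of those $x$ for which $xB$ is defined and lies in the Bruhat cell of $w$ is
$$\mathcal Z_w=N_w\,\dot w\,\iota(\mathbb A^r)\,N\cong N_w\times\mathbb A^r\times N .$$
By its definition, $\mathcal N_c(R)$ is the stable locus in $[\mathcal Z_c/B]$, where $B$ acts by conjugation.

### 6.2. A cross-section at the boundary

An element of $W$ is *elliptic* if it fixes no nonzero vector of $P_{\mathbb R}$. We use the following theorem of He and Lusztig [HL, §0.1 and Theorem 3.6], stated for Coxeter elements by Steinberg.

> Let $w$ be elliptic and of minimal length in its conjugacy class, and let $\dot w$ be any representative. Over $\mathbb C$, the map $N\times N_w\to N\dot wN$, $(v,u)\mapsto vu\dot wv^{-1}$, is bijective.

The next proposition extends this to the boundary of $\overline G$.

**Proposition 6.** *For every such $w$, the map*
$$\Xi:N\times N_w\times\mathbb A^r\to\mathcal Z_w,\qquad(v,u,b)\mapsto v\,u\dot w\,\iota(b)\,v^{-1},$$
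*is an isomorphism over $\mathbb Z$.*

*Proof.* Write $vu=u'u''$ with $u'\in N_w$ and $u''\in N\cap\dot wN\dot w^{-1}$. By (5), $\Xi$ is a morphism over $\mathbb A^r$, given in coordinates by
$$\Xi_b(v,u)=\big(u',\ \theta_b(\dot w^{-1}u''\dot w)\,v^{-1}\big).$$
This is a family of polynomial maps $\mathbb A^m\to\mathbb A^m$, where $m=\dim N+\dim N_w$. Let $\delta$ be its Jacobian determinant. It is an integer polynomial in $b$ and the root coordinates.

For $b\in(\mathbb C^\times)^r$, the element $\dot w\,\iota(b)$ is another representative of $w$. By the theorem of He and Lusztig, $\Xi_b$ is bijective, hence an isomorphism of smooth complex varieties. So $\delta$ has no complex zeros outside $b_1\cdots b_r=0$. By the Nullstellensatz, $\delta$ is a constant times a monomial in $b$.

For $b=0$, the map is $(v,u)\mapsto(u',v^{-1})$. Here $u\mapsto u'$ is the action of $v$ on the Bruhat cell $N_w\cong N\dot wB/B$. So $\Xi_0$ is an isomorphism over $\mathbb Z$, and $\delta|_{b=0}=\pm1$. Therefore $\delta=\pm1$, and $\Xi$ is étale.

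The map $\Xi$ is injective on the complex points of a dense open subset, so it is birational. By Zariski's main theorem it is an open immersion.

On each geometric fibre over $\mathbb A^r_{\mathbb Z}$, we now have an open immersion $\mathbb A^m\to\mathbb A^m$. If the complement of its affine image were nonempty, it would be a hypersurface. The equation of that hypersurface would pull back to a nonconstant unit on $\mathbb A^m$, which is impossible. So $\Xi$ is surjective. ∎

### 6.3. Proof of Theorem C

Put $\beta_i=s_1\cdots s_{i-1}\alpha_i$. Then $\beta_i=(1-c)\omega_i$, and $\beta_i-\alpha_i\in\sum_{j<i}\mathbb Z\alpha_j$. Hence
$$1-c:P\to Q$$
is an isomorphism. In particular $c$ is elliptic. It has minimal length in its class, because every elliptic element has length at least $r$.

The $\beta_i$ are the roots of $N_c$, and $N_c\dot c$ is parametrized by
$$g(a)=u_{\alpha_1}(a_1)\dot s_1\cdots u_{\alpha_r}(a_r)\dot s_r=u_{\beta_1}(\pm a_1)\cdots u_{\beta_r}(\pm a_r)\,\dot c .$$
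By (5), conjugation by $T_{\rm ad}$ preserves the slice $\{g(a)\iota(b)\}\cong\mathbb A^{2r}$. It acts on $a_i$ with weight $(1-c)\omega_i$ and on $b_i$ with weight $(1-c)\alpha_i$.

Identify $T_{\rm ad}$ with $T$ by means of $1-c$. Proposition 6 then gives
$$[\mathcal Z_c/B]\cong[\mathbb A^{2r}/T],$$
where $a_i$ has weight $\omega_i$ and $b_i$ has weight $\alpha_i$.

It remains to find the stable locus. Work over an algebraically closed field, and put $J=\{i:b_i\neq0\}$. By (F2), the point $g(a)\iota(b)$ is stable exactly when $g(a)\in P_J^-P_J$.

Lift $g(a)$ to the simply connected group, and let $m_i$ be the highest-weight matrix coefficient of the $i$-th fundamental representation. On the cell $B^-\dot wB$, the function $m_i$ is nowhere zero if $w\omega_i=\omega_i$, and identically zero otherwise. So $P_J^-P_J$ is the locus where $m_i\ne0$ for all $i\notin J$.

For $j\neq i$, the subgroup $SL_2$ attached to $\alpha_j$ fixes both the highest-weight vector and the dual covector. Therefore
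$$m_i(g(a))=m_i\big(u_{\alpha_i}(a_i)\dot s_i\big)=\pm a_i .$$
So the point is stable exactly when $a_i\ne0$ for every $i$ with $b_i=0$. This is the open set $U$, and hence
$$\mathcal N_c(R)\cong[U/T]=\mathcal Y(R).\qquad∎$$

**Remark.** For $x\in PGL_n$, a flag in position $c$ has the form $F_i=L+xL+\dots+x^{i-1}L$ for a cyclic line $L$. Such a pair $(x,L)$ amounts to a subscheme of degree $n$ of $\mathbb G_m$, up to scaling. So in type $A$ the interior of $\mathcal N_c$ is visibly Blume's stack of irreducible chains.
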